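\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Av}{\mathbb E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
{\Large\bf An Equilibrium Glass Transition\\[1mm] in a Mean Field Particle Model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider hard-core particles of a fixed, sufficiently large number of species in a $D$-dimensional lattice box. They interact through a bounded, translation-invariant, infinite-range oscillating pair potential. For almost every potential in a natural family, and in a suitable joint limit of many particles and a large box, we prove that this system has a liquid-glass transition with one-step replica symmetry breaking. We obtain the free energy at all temperatures, the jump of the overlap, and the weights of the glass states. The replica trick is not used, and the partition function includes all configurations: crystals are proved to have negligible weight. The model is a modification of Dotsenko's mean-field glass, which in its original form is shown to collapse.
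\end{abstract}

\section{Introduction}

A basic question of glass theory is whether particles with translation-invariant pair forces can have an amorphous solid as their equilibrium state. Replica theory predicts that the entropy of a supercooled liquid runs out at a positive temperature, with a transition like that of the random energy model \cite{MP,rem}. This picture has been worked out for particles in infinite dimension \cite{PUZ} and for spin models without disorder \cite{self}. Such calculations assume a form of replica symmetry breaking, and they describe the amorphous branch, which a crystal may preempt. Crystals can be removed by giving each pair of particles its own random shift \cite{MK}, but then no two particles are identical. Lattice models with irregular ground states offer another route \cite{Sasa}.

Dotsenko \cite{Dot} proposed a simple particle model meant to avoid these difficulties (see also \cite{DB}):
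\begin{equation}\label{dot}
H=-\frac1{\sqrt N}\sum_{i<j}\sqrt2\cos|x_i-x_j|+\frac1{2L_0}\sum_i x_i^2,\qquad x_i\in\R^D .
\end{equation}
His replica calculation, for $N\to\infty$ at fixed large $L_0$, gives a transition at $\beta_c\simeq\sqrt{2D\ln L_0}$ with Parisi parameter $m=\beta_c/\beta$.

As a statement about equilibrium this is not correct. Clearly $-H\le N^{3/2}/\sqrt2$. On the other hand, keeping all the particles in a ball of small radius $\epsilon$ gives $\ln Z\ge\beta N^{3/2}\cos(2\epsilon)/\sqrt2-O(N)$. Hence
\begin{equation}
N^{-3/2}\ln Z\to\beta/\sqrt2
\end{equation}
for all $\beta,L_0>0$, and the free energy per particle tends to $-\infty$. In a large box a hard core does not help, because a chain whose spacing is a multiple of $2\pi$ also satisfies every bond. Clustering in a finite-range version of (\ref{dot}) was noted in \cite{MK}.

Here we construct a model of the same kind for which the predicted transition is a theorem. We keep the amplitude and the scaling of the potential, let its phase vary irregularly with the separation, and use a mixture of finitely many species. The potential is a single function, the same for all system sizes. Probability is used to show that almost every such function works. (Generic translation-invariant interactions were considered for spin chains in \cite{CFP}.)

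The main difficulty is to exclude crystals. A periodic arrangement uses the same few values of the potential many times, so a lucky choice of its unit cell gives an energy of the same order as that of the best amorphous state. The competition is decided by constants, and for a single species a crystal beats every configuration with distinct separations (Section 4). In Section 2 we prove an inequality which shows that in a mixture every extensive amount of order loses. In Section 3 we define the model, state the theorem and prove it.

Several tools are borrowed. Sorting configurations by their additive relations is Green's method for random Cayley graphs \cite{Green}. Dimension bounds and vertex sampling are used in that subject by Li \cite{Li}, for cliques and for fixed deviations of the edge density. Lemma 1 rests on the radial isotropic position of Barthe and Forster \cite{BF}, which was applied to point sets with many linear relations in \cite{DSW}. Lemma 2 adapts the analysis of generalized random energy models \cite{grem}. The lower bound combines a second moment with concentration as in \cite{Frieze}, and the weights of the states come from the Ghirlanda--Guerra argument \cite{GG}.

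\section{Geometric Estimates}

Take $s\ge2$ species with $n$ particles each, and put $N=sn$. A {\it bond} is a pair $e=(i,j)$ of particles of different species, written with the lower species first. The number of bonds is
\begin{equation}
P=\frac{s-1}{2s}N^2=\frac{(s-1)nN}{2}.
\end{equation}
In this section the particles are distinct nonzero vectors $v_1,\dots,v_N$ which span a real vector space $V$. Let $k=N-\dim V$ be the number of independent linear relations among them.

Two bonds belong to the same {\it class} $c$ if they join the same two species and have the same difference $d_c=v_i-v_j$. Bonds of one class have no common ends, so their number $r_c$ is at most $n$. We call numbers $t_c\ge0$ {\it admissible} if
\begin{equation}\label{adm}
\sum_{c:\,d_c\in W}t_c^2\le\dim W\quad\mbox{for every subspace }W\subset V,
\end{equation}
and we write
\begin{equation}
\tau=\sum_ct_c^2,\qquad B=\tau+k\le N .
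\end{equation}
Later $t_c^2$ will be the entropy spent on making the potential large at the separation $d_c$. Then $B$ is the total loss of entropy and $\sum r_ct_c$ is the gain in energy.

\medskip\noindent
{\bf Proposition.} {\it There are absolute constants $s_1$ and $0<\eta\le1/4$ such that, for $s\ge s_1$, all $n$ and all admissible $t$,}
\begin{equation}\label{main}
\Big(\sum_cr_ct_c\Big)^2\le P\,(B-\eta k).
\end{equation}

For $k=0$ this is the Cauchy--Schwarz inequality. For $k>0$ it says that repeated separations never repay the entropy they cost.

\paragraph{Levels.}
Consider a finite spanning family of nonzero vectors with positive masses. Start from $W_0=0$, and choose $W_\alpha\supsetneq W_{\alpha-1}$ so as to maximize the density $M_\alpha/w_\alpha$. Here $M_\alpha$ is the mass in $W_\alpha\setminus W_{\alpha-1}$ and $w_\alpha=\dim W_\alpha/W_{\alpha-1}$. The vectors of $W_\alpha\setminus W_{\alpha-1}$ are said to have {\it level} $\alpha$. Maximality has three consequences:
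\begin{itemize}
\item the densities do not increase with $\alpha$;
\item the members of the family of level $\alpha$ span $W_\alpha/W_{\alpha-1}$;
\item a $w$-dimensional subspace of this quotient contains at most a fraction $w/w_\alpha$ of their mass.
\end{itemize}

Apply this to the $v_i$ with unit masses, and call the densities $\lambda_\alpha\ge1$. Write $\lambda_i$ and $\lambda_c$ for the densities at the levels of $v_i$ and $d_c$. For $e=(i,j)$ put $\lambda_e=\min(\lambda_i,\lambda_j)$, and let $c(e)$ be the class of $e$. Then $\lambda_{c(e)}\ge\lambda_e$ and $k=\sum_i(1-1/\lambda_i)$.

For nondecreasing $F\ge0$, eq.~(\ref{adm}) and summation by parts give
$\sum_cF(\lambda_c)t_c^2\le\sum_\alpha F(\lambda_\alpha)w_\alpha=\sum_iF(\lambda_i)/\lambda_i$.
Taking $F=f-1$, we get for every nondecreasing $f\ge1$
\begin{equation}\label{flag}
\sum_cf(\lambda_c)t_c^2\le B-\sum_i\Big(1-\frac{f(\lambda_i)}{\lambda_i}\Big).
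\end{equation}

\medskip\noindent
{\bf Lemma 1.} {\it There are an ordering of the particles and unit vectors $\xi_i,\zeta_c$ in the orthogonal sum $\bigoplus_\alpha\R^{w_\alpha}$, lying in the summands of the levels of $v_i,d_c$, with the following properties. Put $\chi_{ij}=\la\xi_i,\xi_j\ra$.

{\rm(a)} $\sum_i\la\xi_i,y\ra^2=\lambda_\alpha|y|^2$ for $y\in\R^{w_\alpha}$.

{\rm(b)} $\la\xi_i,\zeta_c\ra^2+\la\xi_j,\zeta_c\ra^2\ge1-|\chi_{ij}|$ for $(i,j)\in c$.

{\rm(c)} Suppose that $v_i-v_j=v_{i'}-v_{j'}$, that $j$ precedes $i$, and that $|\chi_{ij}|$, $|\chi_{ij'}|$, $|\chi_{i'j}|$, $|\chi_{i'j'}|$ are less than $\delta\le1/2$. Then $\chi_{ii'}^2\ge1-16\delta$.}

\medskip\noindent
{\it Proof.} Fix a level of density $\lambda$, and let $\bar v_i$ be its vectors in the quotient. Put
\[
G(h)=\sum_ie^{h_i}\bar v_i\bar v_i^{\,T},\qquad \Psi(h)=\ln\det G(h)-\lambda^{-1}\sum_ih_i .
\]
List the vectors in decreasing order of $h_i$. The first $l$ of them have rank at least $l/\lambda$, with equality for the whole list. So the basis chosen greedily from this list has $\sum_{\rm basis}h_i\ge\lambda^{-1}\sum_ih_i$. By the Cauchy--Binet formula $\Psi$ is bounded below. Therefore its gradient, with components $e^{h_i}\bar v_i^{\,T}G^{-1}\bar v_i-1/\lambda$, tends to zero along some sequence. In the inner products $G^{-1}$ of this sequence, the normalized $\bar v_i$ satisfy (a) in the limit.

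Identify $V$ with the direct sum of the quotients and make the summands orthogonal. Rescale them so rapidly in $\alpha$ that the angle between each $v_i$ or $d_c$ and its component of highest level tends to zero. Along a subsequence, in orthonormal coordinates, the normalized vectors converge and the order of the lengths $|v_i|$ is constant. This defines $\xi_i$, $\zeta_c$ and the ordering (shorter vectors first), and it proves (a).

For unit vectors $y,y'$, the operator $yy^T+y'y'^T$ has eigenvalues $1\pm\la y,y'\ra$ on a plane containing them. Since $d_c$ is in the span of $v_i,v_j$, this gives (b).

In (c), far enough along the sequence, we have
$(1-\delta)(|v_{i'}|^2+|v_{j'}|^2)\le|v_i-v_j|^2\le4|v_i|^2$. Thus $|v_{i'}|,|v_{j'}|\le3|v_i|$, and
\[
|v_i-v_{i'}|^2=\la v_i-v_{i'},v_j-v_{j'}\ra\le16\delta|v_i|^2 .
\]
So the squared sine of the angle between $v_i$ and $v_{i'}$ is at most $16\delta$. \hfill$\square$

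\medskip
Write $\chi_e=\chi_{ij}$ for $e=(i,j)$. It vanishes unless the two ends have the same level. Using (a) with $y=\xi_i$, and then (b) and (a) with $y=\zeta_c$, we find
\begin{equation}\label{basic}
\sum_e\frac{\chi_e^2}{\lambda_e}\le\frac k2,\qquad r_c\le\lambda_c+\sum_{e\in c}|\chi_e| .
\end{equation}
By (b), $\lambda_{c(e)}=\lambda_e$ whenever $|\chi_e|<1$. Given $\delta\le1/2$, call a bond {\it good} if $|\chi_e|<\delta$, and {\it bad} otherwise. Let $g_c$ be the number of good bonds in $c$. Then (\ref{basic}) implies
\begin{equation}\label{good}
g_c\le\frac{\lambda_c}{1-\delta},\qquad\sum_{e\ \rm bad}\frac1{\lambda_e}\le\frac N{2\delta^2}.
\end{equation}

We also record a rough bound. By (\ref{basic}) and Cauchy--Schwarz, the sum $K=\sum_cr_c^2/\lambda_c$ satisfies $K\le P+\sqrt{K}\sqrt{nN/2}$. Hence $\sqrt K\le\sqrt P+\sqrt{nN/2}$. Also $\sum\lambda_ct_c^2\le N$ by (\ref{flag}). So far the sizes of the species have entered only through $r_c\le n$. Thus any subsystem with $N'$ particles and $P'$ bonds satisfies
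\begin{equation}\label{rough}
\sum_cr_ct_c\le\sqrt{N'}\,\Big(\sqrt{P'}+\sqrt{nN'/2}\Big).
\end{equation}

\paragraph{Proof of the Proposition for $k\le N/512$.}
Let $s\ge257$ and $f(\lambda)=\max(1,\lambda/2)$. By (\ref{flag}), $\sum f(\lambda_c)t_c^2\le B-k/2$. We split $\sum r_c^2/f(\lambda_c)$ into three parts.

Classes with $r_c=1$ contribute at most $P$.

If the mean of $|\chi_e|$ over $c$ is at least $1/4$, then $r_c\le16\sum_{e\in c}\chi_e^2$. By (\ref{basic}), such classes contribute at most $32n\sum_e\chi_e^2/\lambda_e\le16nk$.

Each remaining class has $\lambda_c\ge3r_c/4\ge3/2$, and contributes at most $8r_c/3$. At least three quarters of its bonds have $|\chi_e|<1$, so both their ends have $\lambda_i\ge3/2$. There are at most $3k$ such particles. These classes therefore contain at most $6k^2$ bonds and contribute at most $16k^2$.

The total is at most $P(1+k/4N)$. By Cauchy--Schwarz,
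\[
\Big(\sum r_ct_c\Big)^2\le P(1+k/4N)(B-k/2)\le P(B-k/4).
\]

\paragraph{Proof of the Proposition for $k>N/512$.}
Since $B\ge k$, it suffices to prove the bound $(1-\eta)PB$. If no $s_1$ and $\eta$ give this bound, there is a sequence of systems with $s\to\infty$, $k>N/512$ and $(\sum r_ct_c)^2\ge(1-o(1))PB$. We shall deduce $k=o(N)$, a contradiction. Take $\delta=s^{-1/4}$. ``Almost all'' will mean all but a fraction $o(1)$.

\smallskip
{\it Step 1: almost all densities are equal.} By (\ref{flag}) and (\ref{good}), the bad bonds contribute at most $\sqrt{B\,nN/2\delta^2}=o(\sqrt{PB})$ to $\sum r_ct_c$. Let $f$ be nondecreasing with $1\le f(\lambda)\le\lambda$. Since $B\le N$, Cauchy--Schwarz and (\ref{flag}) give
\begin{equation}\label{near}
1-o(1)\le\Big[\frac1N\sum_i\frac{f(\lambda_i)}{\lambda_i}\Big]\Big[\frac1P\sum_{e\ \rm good}\frac{g_{c(e)}}{f(\lambda_e)}\Big].
\end{equation}
First take $f=\lambda$. Each term of the last sum is at most $1+o(1)$. So almost all bonds are good and have $g_{c(e)}=(1+o(1))\lambda_e$.

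Next let $\lambda_*$ be the least number such that at least $\varrho N$ particles have $\lambda_i\le\lambda_*$. Take
\[
f=\lambda e^{-\varrho\psi/4},\qquad\psi=\min\{1,\max\{0,\ln(\lambda/\lambda_*)\}\}.
\]
Let $\psi,\psi'$ be the values of this function at two independent uniformly chosen particles. By (\ref{near}) and (\ref{good}),
\[
1-\epsilon\le\Av e^{-\varrho\psi/4}\;\Av e^{\varrho\min(\psi,\psi')/4},
\]
where $\epsilon\to0$ does not depend on $\varrho$. We have $\Av\min(\psi,\psi')\le(1-\varrho)\Av\psi$, and $e^y\le1+y+y^2$ for $|y|\le1$. So the right side is at most $\exp(-\varrho^2\Av\psi/8)$. The choice $\varrho=\epsilon^{1/3}$ gives $\Av\psi\to0$, and fewer than $\varrho N$ particles have $\lambda_i<\lambda_*$.

Hence almost all bonds $e=(i,j)$ are {\it regular}: they are good, and each of $\lambda_i,\lambda_j,g_{c(e)}$ is $(1+o(1))\lambda_*$.

\smallskip
{\it Step 2: there are about $\lambda_*$ approximate periods.} Let $e=(i,j)$ be regular. Call a bond $(i',j')$ of the same class a {\it spoiled partner} of $e$ if one of $(i',j')$, $(i,j')$, $(i',j)$ is bad. Such a bad bond has density at most $2\lambda_*$. By (\ref{good}) there are at most $\lambda_*N/\delta^2$ of these, and each plays each of the three roles at most $n$ times. The total number of spoiled partners is thus at most $3n\lambda_*N/\delta^2=o(\lambda_*P)$.

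So almost all bonds are regular and have only $o(\lambda_*)$ spoiled partners. Call these bonds {\it typical}. They satisfy
\begin{equation}\label{typ}
r_{c(e)}=(1+o(1))\lambda_* .
\end{equation}

For almost all particles, almost all of their bonds are typical. Let $i$ be the last such particle in the ordering. It has $(1-o(1))N$ typical bonds to earlier particles $j$, and these have $(1-o(1))N\lambda_*$ unspoiled partners in all. Denote the ends of a partner by $i',j'$, with $i'$ of the species of $i$. By Lemma 1(c), $i'$ lies in
\[
A=\{i':\chi_{ii'}^2\ge1-16\delta\},
\]
and $|A|\le(1+o(1))\lambda_*$ by Lemma 1(a).

Let $R(h)$ be the number of particles $j$ for which $v_j+h$ is a particle of the same species. Since $v_{j'}=v_j+(v_{i'}-v_i)$, we get
\[
\sum_{i'\in A}R(v_{i'}-v_i)\ge(1-o(1))N\lambda_* .
\]
As $R\le N$, there is a set $\Pi$ of $(1+o(1))\lambda_*$ vectors on which $R\ge(1-o(1))N$ uniformly.

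\smallskip
{\it Step 3: periods generate more periods.} The function $N-R$ is subadditive, so $R\ge(1-o(1))N$ on $\Pi+\Pi$ as well. Each translation in $\Pi+\Pi$ therefore carries almost all bonds to bonds of the same class. Different translations give different images. By Markov's inequality, almost all bonds have $r_{c(e)}\ge(1-o(1))|\Pi+\Pi|$.

In a real vector space $|\Pi+\Pi|\ge2|\Pi|-1$. Comparison with (\ref{typ}) gives $\lambda_*\to1$. Hence $k=\sum_i(1-1/\lambda_i)=o(N)$. \hfill$\square$

\section{The model}

The $N=sn$ particles occupy sites $x_i$ of the box $\{1,\dots,L\}^D$, with free boundaries. They have a hard core of integer diameter $\sigma\ge1$, that is, $|x_i-x_j|\ge\sigma$. With $\mu(i)$ the species of particle $i$, the Hamiltonian is
\begin{equation}\label{H}
H=-\frac{S(x)}{\sqrt N},\qquad S(x)=\sum_{{\rm bonds}\ (i,j)}U_{\mu(i)\mu(j)}(x_i-x_j),
\end{equation}
\begin{equation}\label{U}
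U_{\mu\mu'}(z)=\sqrt2\cos\big(|z|+\varphi_{\mu\mu'}(z)\big),\qquad\mu<\mu',\quad z\in\Z^D .
\end{equation}
The phases $\varphi$ are fixed once and for all. For any choice of them, $H$ is invariant under translations and under permutations within a species. ``Almost every potential'' and the average $\Av$ refer to independent uniform phases.

Let $Z=(n!)^{-s}\sum_xe^{-\beta H}$, and put
\begin{equation}
\ell=\lceil D\ln2L\rceil,\qquad\beta_c=\sqrt{\frac{4s\,\ell}{s-1}},\qquad\beta=b\beta_c .
\end{equation}
We keep $D$, $s$ and $b>0$ fixed, and let $N\to\infty$ along any sequence with
\begin{equation}\label{lim}
N^{9/10}\le\ell=o(N),\qquad N(2\sigma)^D\le L^D/2 .
\end{equation}
The coupling $J=\beta/\sqrt N$ of a single pair then tends to zero, and the packing fraction may stay positive.

A class $c$ now means a pair of species together with a separation in $\Z^D$. Let $r_c(x)$ be the number of bonds of $x$ in this class, and let $U_c$ be the corresponding value of the potential. The overlap of two configurations is the fraction of separations that they share:
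\begin{equation}
q(x,y)=\frac1P\sum_c\min\{r_c(x),r_c(y)\}.
\end{equation}

\medskip\noindent
{\bf Theorem.} {\it There is an absolute constant $s_0$ such that the following holds for $s\ge s_0$ and every $D\ge1$. Statements {\rm(A)--(C)} hold for almost every potential, for all $b>0$ and all sequences {\rm(\ref{lim})}.

\smallskip
{\rm(A)} The free energy is given by
\begin{equation}\label{Phi}
\frac{\ln Z}{N\ell}\to\Phi(b)=\begin{cases}1+b^2,&b\le1,\\2b,&b\ge1.\end{cases}
\end{equation}

{\rm(B)} With Gibbs probability tending to one, the configuration is amorphous: after $o(N)$ particles are deleted, all the vectors $x_i-x_j$, $i\ne j$, are distinct.

\smallskip
{\rm(C)} With Gibbs probability tending to one, two independent replicas have $q=o(1)$ if $b<1$. If $b\ge1$, they have either $q=o(1)$ or $q=1-o(1)$. In the last case a translation carries all but $o(N)$ particles of one replica onto particles of the same species of the other.

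\smallskip
{\rm(D)} Say that two replicas are in the same state if $q>1/2$, and put $m=\min(1,\beta_c/\beta)$. Averaged over the potential, the probability that $\nu$ replicas form a given partition into $g$ states, of sizes $\nu_1,\dots,\nu_g$, tends to
\begin{equation}\label{PD}
\frac{m^{g-1}(g-1)!}{(\nu-1)!}\prod_{i=1}^g\prod_{l=1}^{\nu_i-1}(l-m).
\end{equation}
In particular, the averaged law of $q$ tends to $m\delta_0+(1-m)\delta_1$.}

\medskip
For $m<1$, eq.~(\ref{PD}) is the sampling formula of the Poisson--Dirichlet weights of one-step replica symmetry breaking \cite{MPV}. The rest of this section proves the theorem.

\paragraph{Conventions.}
Put $a=\min(b,1)$ and $E=\sqrt{2\ell NP}$. Then
\[
JE=2bN\ell,\qquad JP=bE,\qquad\Phi(b)=\max_{0\le u\le1}(1-u^2+2bu),
\]
and the maximum is attained at $u=a$. Since $E\ge N^{1.95}/\sqrt2$, any $O(N^{1.91})$ bonds contribute only $o(E)$ to $S$. Factors $N^{O(N)}$, such as $(n!)^s$, are $e^{o(N\ell)}$ and will be dropped.

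The variables $U_c$ are independent and symmetric. They have variance one, and $\Av e^{hU_c}=I_0(\sqrt2h)\le e^{h^2/2}$.

Rounding $b$ to the grid $N^{-2}\Z\cap[0,N]$ changes $JS$ by $O(1)$, so it suffices to treat this grid. For given $N$ there are at most $N$ values of $\ell$ and $e^{2N}$ pairs $(L,\sigma)$. The exceptional events in the proofs of (A)--(C), summed over those of these parameters on which they depend, have probability at most $e^{-\sqrt N}$ for large $N$. By the Borel--Cantelli lemma we may ignore them.

\paragraph{Types and cores.}
The {\it type} of $x$ is the partition of its bonds into classes. Let $V$ be the real vector space generated by $v_1,\dots,v_N$, subject only to the relations $v_i-v_j=v_{i'}-v_{j'}$ for bonds of the same class.

The assignments $v_i\mapsto x_i$ and $v_i\mapsto1$ extend to linear maps on $V$. Hence the $v_i$ are distinct and nonzero, and they have the same classes as $x$. So Section 2 applies. The relations are generated by at most $N$ of their number, so there are at most $N^{4N}$ types. Put $\gamma=k/N$.

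For each type fix a {\it core}, that is, $N-k$ particles whose vectors form a basis of $V$. The bonds inside the core have distinct classes. Let ${\cal K}(x)$ be the set of these classes, and put $S_0(x)=\sum_{c\in{\cal K}(x)}U_c$. At most $2\gamma P$ bonds are not inside the core.

\paragraph{Sums with prescribed relations.}
A {\it template} is a finite list of nonzero vectors $d_c$ spanning a space of dimension $w\le N$, each with a pair of species and a weight $\rho_c>0$.

A {\it realization} $z=(z_c)$ is the image of this list under a linear map to $\R^D$, subject to two conditions. The $z_c$ lie in the largest centred lattice cube with at most $e^\ell$ sites, and the entries refer to distinct variables $U_c$. Put $S(z)=\sum\rho_cU_c$ and $\|\rho\|^2=\sum\rho_c^2$.

\medskip\noindent
{\bf Lemma 2.} {\it For a template and $\theta>0$ there are non-random admissible $t$ and $t'$, with $t'$ independent of $\theta$, such that with probability at least $1-(N+1)e^{-\Gamma}$}
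\begin{equation}\label{max}
\max_zS(z)\le\sqrt{2\ell}\,\Big(\sum\rho_ct'_c+\frac{\Gamma\|\rho\|}{2\ell}\Big),
\end{equation}
\begin{equation}\label{sum}
\frac1\ell\ln\sum_ze^{\theta\sqrt{2\ell}\,S(z)}\le w-\sum t_c^2+2\theta\sum\rho_ct_c+(1+\theta\|\rho\|)\frac\Gamma\ell .
\end{equation}

\noindent
{\it Proof.} Form the levels of the $d_c$ with masses $\rho_c^2$. The numbers $\theta_\alpha=\sqrt{w_\alpha/M_\alpha}$ do not decrease, and $1/\theta_1\le\|\rho\|$. At level $\alpha$ put
\[
t'_c=\rho_c\theta_\alpha,\qquad t_c=\rho_c\min(\theta,\theta_\alpha).
\]
For a subspace $W$, level $\alpha$ contributes to $\sum_{d_c\in W}t_c'^2$ at most the dimension of the image of $W\cap W_\alpha$ in $W_\alpha/W_{\alpha-1}$. These dimensions add up to $\dim W$, so $t'$ and $t$ are admissible.

Let $Y_\alpha$ be the part of $\sqrt{2\ell}\,S(z)$ that comes from level $\alpha$. Then
\[
\Av\exp\sum_\alpha h_\alpha Y_\alpha\le\exp\Big(\ell\sum_\alpha h_\alpha^2M_\alpha\Big).
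\]
The $z_c$ of levels up to $\alpha$ take at most $e^{\ell\dim W_\alpha}$ joint values. By Markov's inequality, outside an event of probability $Ne^{-\Gamma}$,
\[
\sum_{\alpha'\le\alpha}\theta_{\alpha'}Y_{\alpha'}\le2\ell\dim W_\alpha+\Gamma\quad\mbox{for all $\alpha$ and $z$.}
\]
For nonincreasing $h_\alpha\ge0$, summation by parts then gives
\begin{equation}\label{abel}
\sum h_\alpha\theta_\alpha Y_\alpha\le2\ell\sum h_\alpha w_\alpha+h_1\Gamma .
\end{equation}
The choice $h_\alpha=1/\theta_\alpha$ proves (\ref{max}).

For (\ref{sum}), write $\theta=\min(\theta,\theta_\alpha)+h_\alpha\theta_\alpha$ with $h_\alpha=(\theta/\theta_\alpha-1)_+$, and bound the second part by (\ref{abel}). For the first part, outside an event of probability $e^{-\Gamma}$,
\[
\sum_z\exp\sum_\alpha\min(\theta,\theta_\alpha)Y_\alpha\le\exp\Big(\ell w+\ell\sum t_c^2+\Gamma\Big).
\]
Finally, $\sum t_c^2+\sum h_\alpha w_\alpha=\theta\sum\rho_ct_c$, as one checks level by level. \hfill$\square$

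\medskip
A union bound over all types requires $\Gamma\sim N\ln N$. The resulting error is harmless only if the weights are not too large. We therefore split the bonds of each type into a light part and a heavy part, and describe the heavy part by a small sample.

\paragraph{Splitting a type.}
Let $\Lambda$ run over the powers of $2$ in $[N^{0.7},N^{0.75}]$. The sum of $\sum_{i:\lambda_i>\Lambda}\Lambda/\lambda_i$ over these values is at most $2N$. So we can fix one of them for which the set $X=\{i:\lambda_i>\Lambda\}$ satisfies
\begin{equation}\label{gap}
\Lambda\dim{\rm span}\{v_i:i\in X\}=\sum_{i\in X}\frac\Lambda{\lambda_i}=O\Big(\frac N{\ln N}\Big).
\end{equation}
Put $p=|X|/N$, and let $\omega P$ be the number of bonds inside $X$. Then $\omega\le p^2$ and $p\le\gamma+o(1)$.

Let $r_c^X$ be the number of bonds of class $c$ inside $X$. Call such a bond {\it frequent} if $r_c^X\ge N^{0.7}/2$. There is a set $Y\subset X$ with the following properties:
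\begin{itemize}
\item $|Y|\le2N^{3/4}$;
\item $|N^{1/2}r_c^Y-r_c^X|\le N^{-0.09}\max(r_c^X,N^{0.7})$ for every $c$;
\item each particle with at least $N^{1/3}$ frequent bonds has one that ends in $Y$.
\end{itemize}
To see this, keep each particle of $X$ independently with probability $N^{-1/4}$. The bonds of a class are disjoint, so $r_c^Y$ is binomial. By Chernoff's bound each requirement fails with probability at most $2\exp(-N^{0.02}/3)$, and there are $O(N^2)$ requirements. Fix one such $Y$ for each type.

Call a class {\it heavy} if $N^{1/2}r_c^Y\ge N^{0.7}$. The {\it heavy bonds} are the bonds inside $X$ that belong to heavy classes. All of them are frequent. The {\it light bonds} are the other bonds inside $X$, together with the good bonds not inside $X$, where now $\delta=1/\ln N$. The remaining bonds are bad and have $\lambda_e\le\Lambda$. By (\ref{good}) there are $O(N^{1.75}\ln^2N)$ of them, which is negligible.

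\paragraph{The heavy bonds.}
Let $X'$ consist of $Y$ and the particles with at least $N^{1/3}$ frequent bonds. Define $V'$ in the same way as $V$, using only the particles of $X'$ and the relations among them.

Every frequent class occurs inside $Y$. So by the third property of $Y$, each generator of $V'$ is a signed sum of at most three generators from $Y$. Eliminating the other generators, we see that $V'$ is the quotient of $\R^Y$ by at most $|Y|$ integer relations, each a signed sum of at most $12$ generators.

Consider the template formed by the heavy classes, with their differences in $V'$ and the weights $N^{1/2}r_c^Y$. It is determined by these relations and by the species of the particles of $Y$. Hence all the types together produce only $\exp O(N^{3/4}\ln N)$ templates. We can apply (\ref{max}) to all of them with $\Gamma=N^{4/5}=o(\ell)$ and $\|\rho\|=O(N^{3/2})$.

The weights differ from $r_c^X$ by a relative error $O(N^{-0.09})$, which changes the sum of the $U_c$ by $O(N^{1.91})$. At most $N^{4/3}$ heavy bonds are not inside $X'$, and $t'_c\le1$. So for every configuration of the type, the heavy bonds contribute at most $(u_2+o(1))E$ to $S$, where
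\[
u_2=(NP)^{-1/2}\sum_cr_c^{X'}t'_c
\]
and $t'$ is admissible in $V'$.

We bound $u_2$ in two ways. First use (\ref{rough}) for $X'\subset X$. Second, add the missing particles to $V'$ as new independent vectors, and use the Proposition with $\sum t_c'^2\le|Y|=o(N)$. With $\epsilon_s=3/\sqrt{s-1}$, the results are
\begin{equation}\label{heavy}
u_2^2\le p\,(\omega+\epsilon_sp),\qquad u_2^2\le1-\eta+o(1).
\end{equation}
In particular $u_2\le2p$.

\paragraph{The light bonds.}
Let $\rho_c$ be the number of light bonds in the class $c$. Classes that occur inside $X$ have $\lambda_c>\Lambda$. Classes of good bonds not inside $X$ have $\lambda_c\le\Lambda$. In both cases $\rho_c\le2\Lambda$, so $\|\rho\|=O(N^{11/8})$.

Apply Lemma 2 in $V$ for every type, with $\theta=b\sqrt{N/P}$ and $\Gamma=5N\ln N$. Then $\theta\sqrt{2\ell}=J$, and the error term in (\ref{sum}) is $O(N^{0.975}\ln N)=o(N)$. At most $e^{\ell(\dim V-w)}$ configurations of the type give the same realization. Put
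\[
u_1=(NP)^{-1/2}\sum_c\rho_ct_c,\qquad\hat B=B/N,\qquad u=u_1+u_2 .
\]
The contribution $Z_{\rm type}$ of the type to $Z$ then satisfies
\begin{equation}\label{type}
\frac{\ln Z_{\rm type}}{N\ell}\le1-\hat B+2bu+o(1).
\end{equation}

By Cauchy--Schwarz, (\ref{adm}) and (\ref{gap}), the classes inside $X$ contribute $o(1)$ to $u_1$. For the other classes, (\ref{good}) gives $\sum\rho_c^2/\lambda_c\le(1-\omega)P/(1-\delta)$. For the same classes, (\ref{flag}) with $f=\min(\lambda,\Lambda)$ and (\ref{gap}) give $\sum\lambda_ct_c^2\le B-pN+o(N)$. This proves the first of the bounds
\begin{equation}\label{light}
u_1^2\le(1-\omega)(\hat B-p)+o(1),\qquad u_1^2\le\hat B-\eta\gamma .
\end{equation}
The second is the Proposition.

\paragraph{The upper bound.}
All the errors are uniform over types, and we omit them in the following elementary step. Thus $p\le\gamma\le\hat B\le1$. Fix $\kappa>0$ with $2\sqrt{2\kappa}+4\kappa\le\eta/2$. Choose $s_0\ge s_1$ so that $\epsilon_s\le\kappa^2/2$ for $s\ge s_0$.

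If $p\le1-2\kappa$, then $\omega\le(1-2\kappa)p$. The first bounds in (\ref{heavy}) and (\ref{light}), with Cauchy--Schwarz, give
\[
u^2\le\big[(\hat B-p)+(1-\kappa)p\big]\Big[1-\omega+\frac{\omega+\epsilon_sp}{1-\kappa}\Big]
\le\hat B-\kappa p+\frac{\kappa\omega+\epsilon_sp}{1-\kappa}\le\hat B-\frac{\kappa^2p}2 .
\]
If $p>1-2\kappa$, then $u^2\le(\sqrt{2\kappa}+\sqrt{1-\eta})^2\le\hat B-\eta/2$. So $u^2\le\hat B-\kappa^2p/2$ in both cases.

We also have $u^2\le u_1^2+3u_2\le\hat B-\eta\gamma+6p$. A convex combination of these two bounds eliminates $p$ and gives $u^2\le\hat B-\eta_1\gamma$, with $\eta_1=\eta\kappa^2/(12+\kappa^2)$. Inserting this in (\ref{type}), we obtain
\begin{equation}\label{upper}
\frac{\ln Z_{\rm type}}{N\ell}\le\Phi(b)-\eta_1\frac kN+o(1).
\end{equation}
Summation over the types proves the upper bound in (A).

The same estimates control the bonds that are not inside the core. Apply (\ref{max}) to the light ones among them. The argument for the first bound in (\ref{light}) shows that they contribute at most $(\sqrt{2\gamma}+o(1))E$. There are at most $2P/N^{0.7}$ heavy classes, and each has at most one core bond. So the heavy bonds not inside the core contribute at most $(u_2+o(1))E\le(2\gamma+o(1))E$. Since $-U$ has the same law as $U$, we get for all $x$
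\begin{equation}\label{core}
|S(x)-S_0(x)|\le(4\sqrt\gamma+o(1))E .
\end{equation}

\paragraph{Pairs of configurations.}
Given $x$ and $y$, put $\hat q=|{\cal K}(x)\cap{\cal K}(y)|/P$. Each shared class gives a relation $y_i-y_j=x_{i'}-x_{j'}$ between two core bonds. Let $\Delta$ be the dimension of the {\it joint space}, which has $2N$ generators subject to these relations. There are $N^{O(N)}$ joint spaces, and each arises from at most $e^{\ell\Delta}$ pairs.

Suppose that the shared bonds divide the particles of $y$ into $N-r$ connected components. A component of size $l\ge2$ has at most $Pl^2/N^2$ bonds, and $l^2\le(l-1)^2+3(l-1)$. Hence $\hat qN^2\le r^2+3r$, and
\begin{equation}\label{Delta}
\Delta\le2N-r\le N(2-\sqrt{\hat q})+2 .
\end{equation}

The squares of the coefficients of the $U_c$ in $S_0(x)+S_0(y)$ add up to at most $2P(1+\hat q)$. So for $0\le h\le1$, the expected number of pairs with given $\Delta$ and $\hat q$ and with $S_0(x)+S_0(y)\ge2hE$ is at most
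\begin{equation}\label{pairs}
\exp\big\{N\ell\,[\,2(1-h^2)+\Xi+o(1)]\big\},\qquad\Xi=\frac\Delta N-2+\frac{2h^2\hat q}{1+\hat q}.
\end{equation}
By (\ref{Delta}),
\begin{equation}\label{Xi}
\Xi\le-\sqrt{\hat q}+\frac{2h^2\hat q}{1+\hat q}+o(1).
\end{equation}
Apart from the $o(1)$, the right side vanishes at $\hat q=0$ and at $\hat q=h=1$. It is negative everywhere else.

\paragraph{The lower bound.}
We use two standard facts.

(i) Consider a sum of independent centred variables, each bounded by $A$, with total variance $v^2$. If $y\to\infty$ and $yA/v\to0$, then the sum exceeds $yv$ with probability $e^{-(1+o(1))y^2/2}$ \cite{LT}.

(ii) A convex $K$-Lipschitz function of independent variables in $[-\sqrt2,\sqrt2]$ differs from its median by more than $y$ with probability at most $4e^{-y^2/32K^2}$ \cite{Tal}.

Place the particles one at a time. The hard core and the condition $k=0$ forbid at most $N(2\sigma)^D+N^3$ sites at each step. So there are at least $(L^D/3)^N$ allowed configurations with $k=0$. Let $Z_0$ be their contribution to $Z$, and let ${\cal N}$ count those with $S\ge aE$.

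Since $\ell=o(N)$, fact (i) gives $\Av{\cal N}\ge e^{N\ell(1-a^2-o(1))}$. By (\ref{pairs}) and (\ref{Xi}), $\Av{\cal N}^2\le e^{o(N\ell)}(\Av{\cal N})^2$. By the Paley--Zygmund inequality,
\begin{equation}\label{low}
\ln Z_0\ge N\ell\,(\Phi(b)-o(1))
\end{equation}
with probability at least $e^{-o(N\ell)}$.

Now $\ln Z_0$ is a convex function of the $U_c$ with Lipschitz constant $K=J\sqrt P=b\sqrt{2N\ell}$. By (ii), its median satisfies (\ref{low}). By (ii) again, with $y=10K\sqrt N=o(N\ell)$, eq.~(\ref{low}) holds outside an event of probability $4e^{-3N}$. This completes the proof of (A).

\paragraph{The structure of the states.}
By (\ref{upper}) and (A), the Gibbs measure is concentrated on $k=o(N)$. The function $\Phi$ is differentiable with $\Phi'=2a$, so (A) at neighbouring values of $b$ shows that $S/E$ concentrates at $a$. By (\ref{core}) we may therefore restrict attention to configurations with
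\begin{equation}\label{eq}
k=o(N),\qquad S=(a+o(1))E,\qquad S_0=(a+o(1))E .
\end{equation}
Each of them has Gibbs weight $e^{-N\ell(1-a^2+o(1))}$, and two of them have $q=\hat q+o(1)$. By Markov's inequality, the counts used below exceed their expectations by at most a factor $e^{3N}$, simultaneously for all $h$ on a grid of mesh $1/N$.

Let $k^*$ be the rank of all relations $x_i-x_j=x_{i'}-x_{j'}$ satisfied by $x$, regardless of species. The expected number of configurations with given $k^*$ and with $S_0\ge hE$ is at most $e^{N\ell(1-k^*/N-h^2+o(1))}$. Taking $h=a-o(1)$ and multiplying by the Gibbs weight, we see that $k^*=o(N)$ with Gibbs probability tending to one. Keeping $N-k^*$ particles that are independent modulo these relations proves (B).

In the same way, (\ref{pairs}) shows that pairs with given $\Delta$ and $\hat q$ have Gibbs weight at most $e^{N\ell(\Xi+o(1))}$, with $h=a$. By (\ref{Xi}), either $q=o(1)$, or else $b\ge1$, $q=1-o(1)$ and $\Delta\ge N-o(N)$.

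It remains to find the translation in the second case. The shared bonds form $o(N)$ components on $y$. So the generators of $x$ span $N-o(N)$ dimensions of the joint space. Choose a basis $I$ of their span from among them. Call a bond of $y$ {\it matched} if it is shared and its partner in $x$ has both ends in $I$. Almost all bonds are matched.

The three differences around a triangle add up to zero. By the independence of $I$, the partners of a matched triangle also form a triangle. Choose a particle $i$ of species $1$ almost all of whose triangles are matched. Join $j$ and $j'$ when the triangle $ijj'$ is matched. This graph contains almost all bonds among the other species, so one of its components contains almost all their particles. As $j$ runs over this component, the partner of $(i,j)$ keeps the same end $i^*$ in species $1$. Hence the translation by $y_i-x_{i^*}$ aligns almost all particles outside species $1$.

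A second translation does the same outside species $2$. The difference of the two translations maps almost all particles of species $3$ and $4$ of $x$ to particles of the same species. If this difference were nonzero, two core bonds would have the same class. So the translations coincide, and (C) follows.

\paragraph{The weights of the states.}
Integration by parts in the phase gives $\Av\,UF(U)=\Av\,(2-U^2)F'(U)$. Let $\la\cdot\ra$ denote the Gibbs average over independent replicas $x^1,x^2,\dots$. For a bounded function $f$ of the first $\nu$ replicas which does not depend on the potential, we obtain
\begin{equation}\label{ibp}
\Av\la f\,S_0(x^1)\ra=J\,\Av\Big\la f\Big[\sum_{l=1}^\nu C(x^1,x^l)-\nu\,C(x^1,x^{\nu+1})\Big]\Big\ra,
\end{equation}
where
\[
C(x,y)=\sum_{c\in{\cal K}(x)}(2-U_c^2)\,r_c(y)\in[0,2P].
\]

The variables $1-U_c^2$ are centred and bounded by one. A union bound shows that, outside an event of probability $4e^{-3N\ell}$, every $x$ has
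\[
|S_0(x)|\le2E,\qquad\Big|\sum_{c\in{\cal K}(x)}(1-U_c^2)\Big|\le2E=o(P).
\]
So by (\ref{eq}) and (C), we may replace $S_0$ in (\ref{ibp}) by $aE$. We may also replace $C(x^1,x^l)$ by $PI_{1l}$, where $I_{1l}$ is the indicator of $q(x^1,x^l)>1/2$. Dividing by $JP=bE$ and using $a/b=m$, we find
\begin{equation}
\nu\,\Av\la f\,I_{1,\nu+1}\ra=\Av\Big\la f\Big[\sum_{l=1}^\nu I_{1l}-m\Big]\Big\ra+o(1).
\end{equation}

The quantity $1-q$ obeys the triangle inequality. By (C), being in the same state is therefore an equivalence relation with probability tending to one. Take for $f$ the indicator of a given partition. In the limit, replica $\nu+1$ joins a state of size $\nu_i$ with probability $(\nu_i-m)/\nu$. It starts a new state with the remaining probability $gm/\nu$. Induction on $\nu$ gives (\ref{PD}), and the theorem is proved. \hfill$\square$

\section{Discussion}

By (\ref{Phi}), to leading order the free energy per particle is
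\begin{equation}
f(\beta)=\begin{cases}-\dfrac\ell\beta-\dfrac{s-1}{4s}\,\beta,&\beta\le\beta_c,\\[3mm]-\dfrac{2\ell}{\beta_c},&\beta\ge\beta_c.\end{cases}
\end{equation}
The entropy per particle, $\ell(1-\beta^2/\beta_c^2)$, runs out at $T_c=1/\beta_c$. The energy is continuous there and the specific heat jumps. Below $T_c$ the system is frozen into amorphous patterns. Two replicas choose the same pattern with average probability $1-T/T_c$, and their overlap is then close to one, however near $T$ is to $T_c$.

This is the scenario proposed in \cite{Dot}. The trap in (\ref{dot}) has linear size $L\sim\sqrt{L_0}$, and with this identification our $\beta_c^2$ is asymptotically $2D\ln L_0$ times $s/(s-1)$. The extra factor arises because particles of the same species interact only through the hard core. Eq.~(\ref{upper}) adds information that the replica calculation does not give: every extensive amount of repetition among the separations raises the free energy by a proportional amount.

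The use of a mixture matters. Take one species, with $\sigma=1$, an even potential of the form (\ref{U}) acting between all pairs, and the limit (\ref{lim}). Put the particles on three parallel periodic chains of $N/3$ particles each. Choose first the common period, then the position of the second chain, and then that of the third.

At each stage a choice shares values of $U$ with only $N^{O(1)}$ others. So there are $e^{\ell(1-o(1))}$ choices which involve disjoint sets of unused values. The increments of $S$ for these choices are independent. At the three stages their variances are asymptotically $N^3/9$, $2N^3/81$ and $4N^3/81$. By fact (i) of Section 3, with probability tending to one the best choices give
\[
S\ge\Big(\frac{5+\sqrt2}9-o(1)\Big)\sqrt{2\ell N^3}.
\]
A union bound gives $S\le(1/\sqrt2+o(1))\sqrt{2\ell N^3}$ for all configurations with distinct separations. Since $(5+\sqrt2)/9>0.712>1/\sqrt2$, this crystal lies below all of them.

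The model remains a toy model, and the theorem has definite limits. The potential has infinite range and is not isotropic, and we prove that almost every choice works without exhibiting one. The constant $s_0$ is independent of $N$, $L$ and $D$, but we have not computed it, and we do not know whether a binary mixture suffices. The packing fraction can be finite, but the box must be very large compared with the scale on which the potential oscillates. Finally, the particles live on a lattice and the free energy is found to leading order in $\ln L$, so the small vibrations inside a glass state, which were estimated in \cite{Dot}, are not described.

\end{document}
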